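# Sparse temporal graphs for connectivity requests: beyond trees and beyond strong connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph of requests on $n$ vertices, we seek an undirected temporal graph with few temporal edges that contains a journey for every request. Bellitto, Bouton Popper, Cauvi, Escoffier and Maistre-Matus showed how to decide in polynomial time whether $n-1$ edges suffice, provided the digraph is strongly connected. We extend this algorithmic result in two directions: from strongly connected to rooted digraphs, and, for strongly connected digraphs, from $n-1$ to $n$ edges. Both extensions are sharp. The problem is NP-complete for $n-1$ edges on connected digraphs, for $n$ edges on rooted digraphs, and for $n+1$ edges on strongly connected digraphs. We also prove their conjecture that every instance has a simple optimal solution.

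## 1. Introduction

Let $R$ be a loopless digraph on a set $V$ of $n\ge1$ vertices. Its arcs are *requests*. A *schedule* on $V$ is a sequence of *calls*, each an unordered pair of distinct vertices. We also view a schedule as a multigraph on $V$ with linearly ordered edges.

A *journey* is a path whose calls occur in increasing order. We say that $a$ *informs* $b$ if there is a journey, possibly trivial, from $a$ to $b$. A schedule is a *solution* of $R$ if $a$ informs $b$ for every request $a\to b$. Let $\operatorname{opt}(R)$ be the least number of calls in a solution.

Computing $\operatorname{opt}(R)$ is the problem MinCRS of [1]. That paper allows equal time labels, but its journeys are strictly increasing, so ties can be broken arbitrarily.

For digraphs, *connected* and *component* refer to the underlying undirected graph. A digraph is *rooted* if some vertex, a *root*, has a directed path to every vertex.

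### Previous results

For the complete digraph with $n\geq4$, we have $\operatorname{opt}=2n-4$ [2, 3]. For connected $R$, clearly $\operatorname{opt}(R)\ge n-1$.

Bellitto et al. [1] determine the optimum for one-way calls in terms of directed feedback vertex sets. For the two-way calls studied here, their main theorem concerns strongly connected $R$. It states that $\operatorname{opt}(R)=n-1$ if and only if the vertex sets of the closed walks of $R$ have the Helly property, and that such a solution can be found in polynomial time. To my knowledge, this has not been improved.

They leave open the complexity of deciding $\operatorname{opt}(R)=n-1$ without strong connectivity, and whether MinCRS is NP-hard at all. They also conjecture that some optimal solution always repeats no pair. Known hardness results for related problems restrict the available edges [4], forbid unrequested journeys [5, 6], or start from a given temporal graph [7].

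### New results

**Theorem 1.** *Fix $k\ge0$. Deciding whether $\operatorname{opt}(R)\le n-1+k$ has the following complexity. In the polynomial cases, such a solution can be constructed in polynomial time when one exists.*

| Request digraph | $k=0$ | $k=1$ | each $k\ge2$ |
|---|---|---|---|
| strongly connected | P, by [1] | **P** | **NP-complete** |
| rooted | **P** | **NP-complete** | **NP-complete** |
| connected | **NP-complete** | **NP-complete** | **NP-complete** |

The eight bold entries are new. The rooted case with $k=0$ comes with a structural characterization, Theorem 7.

**Theorem 2.** *Every request digraph has an optimal solution in which no pair calls twice.*

These theorems answer three of the four concluding questions of [1]. The fourth, to characterize the digraphs that need $2n-4$ calls, is not addressed here.

Several ingredients have earlier sources. Lemma 3 develops the idea of Baker and Shostak [2] of removing a participant by handing its calls along a journey. The order on calls used in Lemma 8 is standard in gossip theory [8, 9]. The hardness proof starts from the crown problem of Pratt and Tiuryn [10], and Lemma 11 adapts an example in [1].

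## 2. Deleting vertices

The *excess* of a connected schedule with $m$ calls on $n$ vertices is $m-n+1$. For any digraph $R$, let $\operatorname{ex}(R)$ be the least excess of a connected solution. If $R$ is connected, then $\operatorname{opt}(R)=n-1+\operatorname{ex}(R)$. A *tree solution* is a connected solution of excess zero. Reversing time shows that reversing all arcs preserves $\operatorname{ex}$.

**Lemma 3.** *Let $\sigma$ be a connected schedule on $V$, and let $Z\subsetneq V$. Give every vertex a token that sits on a vertex of $V\setminus Z$. The token of $v\notin Z$ always sits on $v$.*

*Process the calls in order. Replace each call $ab$ by a call between the current positions of the tokens of $a$ and $b$, omitting it if these coincide. Right after a call is made, tokens of vertices of $Z$ may move from one of its ends to the other.*

*The resulting schedule $\sigma'$ on $V\setminus Z$ is connected. If $a$ informs $b$ in $\sigma$, then the initial position of the token of $a$ informs the final position of the token of $b$ in $\sigma'$.*

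*Proof.* A token moves only across a call just made, so information present at its position stays with it. After a call $ab$ is processed, the positions of the two tokens have shared their information. This proves the last assertion.

All positions of one token lie in one component of $\sigma'$. Tokens of vertices adjacent in $\sigma$ lie in the same component. Hence $\sigma'$ is connected. ∎

**Lemma 4.**

*(a) If $R'$ is a subdigraph of $R$, then $\operatorname{ex}(R')\le\operatorname{ex}(R)$.*

*(b) Suppose $u\notin B$ and every vertex of $B$ is reachable from $u$ in $R[B\cup\{u\}]$. Obtain $R'$ from $R-B$ by adding arcs from $u$ to all out-neighbours of $B$ outside $B\cup\{u\}$. Then $\operatorname{ex}(R')\le\operatorname{ex}(R)$.*

*(c) Suppose that, in a connected solution of $R$ of excess at most $k$, two distinct vertices $a,b$ inform each other but never call each other. Then $\operatorname{ex}(R-a-b)\le k-1$.*

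*Proof.* In a connected solution, take a journey from $c$ to $x\ne c$, with last call $yx$. Apply Lemma 3 with $Z=\{x\}$. Let the token of $x$ start at $c$, follow the journey to $y$, and stay there. The call $yx$ is omitted, so the excess does not increase. The new schedule solves $R-x$, and in it $c$ informs every remaining vertex that $x$ informed.

Taking for $c$ any neighbour of $x$ in the schedule, and repeating, proves (a). For (b), take $c=u$ and an out-neighbour $x\in B$ of $u$, and use induction on $|B|$.

For (c), take journeys $J$ from $a$ to $b$ and $J'$ from $b$ to $a$. Both have inner vertices, and their last calls differ. By symmetry, assume that $J'$ ends first. Apply Lemma 3 with $Z=\{a,b\}$.

The token of $a$ follows $J$ from its first inner vertex to its last inner vertex. The token of $b$ does the same along $J'$. The last call of $J'$ becomes a call between the positions of these two tokens, unless they already coincide. At that moment the token of $b$ joins the token of $a$, and it accompanies that token from then on.

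The first call of $J$, the first call of $J'$ and the last call of $J$ are three distinct calls, and all are omitted. We have removed two vertices and at least three calls. ∎

## 3. Broadcast trees

A *$w$-broadcast* for a digraph $D$ is a tree solution in which $w$ informs every vertex. We show how to find one for an arbitrary digraph.

Write $D^Z$ for $D$ with all arcs whose tail lies in $Z$ deleted. A sequence $v_1,\dots,v_j$ of distinct vertices is *separating* if, for every $i\le j$, the vertices of $Z_i=\{v_1,\dots,v_i\}$ lie in distinct components of $D^{Z_i}$. It is *closed* if it is separating and no arc enters $Z_j$ from outside.

Both properties survive *restriction*: the subsequence lying in a set $U$ has the same property in $D[U]$.

**Lemma 5.** *$D$ has a $w$-broadcast if and only if its vertex set has a separating ordering that starts with $w$.*

*Proof.* In a $w$-broadcast, calls increase along every path from $w$. Put $v_1=w$. The $i$th call then joins a new vertex $v_{i+1}$ to $Z_i$. Deleting the first $i-1$ calls leaves a forest in which the vertices of $Z_i$ lie in distinct components. A journey starting outside $Z_i$ stays in this forest. Thus every arc of $D^{Z_i}$ lies within a component of the forest, and the ordering is separating.

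Conversely, take a separating ordering. At stage $i$ we maintain a partition into $i$ parts. Each part is a union of components of $D^{Z_i}$ and contains exactly one vertex of $Z_i$, its *leader*. Suppose $v_{i+1}$ lies in the part $Q$ with leader $v_h$. Let the $i$th call be $v_hv_{i+1}$, and split $Q$ into the component of $v_{i+1}$ in $D^{Z_{i+1}}$ and the rest.

These calls form a tree. By backward induction, each leader at stage $i$ informs its whole part using calls numbered at least $i$. So $w$ informs every vertex. Also, $v_{i+1}$ informs all of $Q$, which contains its out-neighbours. ∎

**Proposition 6.** *In polynomial time one can find a $w$-broadcast for $D$, or decide that none exists.*

*Proof.* It suffices to find a closed sequence with a prescribed first vertex whenever one exists. Indeed, let $S$ be a closed sequence. Any separating ordering of $D$ restricts to one of $D-S$. Conversely, $S$ followed by a separating ordering of $D-S$ is a separating ordering of $D$.

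We can therefore remove a closed sequence starting with $w$, and then repeatedly remove nonempty closed sequences, trying every first vertex. A full separating ordering is itself closed, so this process exhausts $D$ exactly when a $w$-broadcast exists.

A *state* is a pair $(U,w)$ with $w\in U$ and $D[U]^{\{w\}}$ connected. It is *good* if $D[U]$ has a closed sequence starting with $w$. Our task is to decide whether $(U,w)$ is good, where $U$ is the component of $w$ in $D^{\{w\}}$.

A *pocket* of $(U,w)$ is a state $(B,v)$ with $B\subseteq U\setminus\{w\}$ such that every arc between $B$ and $U\setminus B$ has tail $v$ or $w$. Then $B$ is the component of $v$ in $D[U]^{\{v,w\}}$. So $v$ determines $B$, and all pockets can be listed in polynomial time. We need three facts.

**(P1)** *Distinct pockets $(B,v)$ and $(B',v')$ satisfy $B\cap B'=\emptyset$, or $B'\subseteq B\setminus\{v\}$, or $B\subseteq B'\setminus\{v'\}$.*

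Some arc of the connected digraph $D[U]^{\{w\}}$ joins $B\cup B'$ to the rest of $U$. Say it has an end in $B$. Its tail is then $v$. Hence $v\notin B'$, since otherwise its tail would also be $v'$. Thus $B'$ is connected by arcs with tails other than $v,w$, and it is either contained in $B$ or disjoint from it.

**(P2)** *A good state $(U,w)$ with $|U|>1$ has a good pocket.*

The vertex $w$ has an in-neighbour in $U$, so a closed sequence starting with $w$ has a second vertex $v$. The component of $v$ in $D[U]^{\{v,w\}}$ avoids $w$. It gives a pocket, which is good by restriction.

**(P3)** *Let $(B,v)$ be a good pocket of $(U,w)$, and let $U'$ be the component of $w$ in $D[U\setminus B]^{\{w\}}$. Then $(U,w)$ is good if and only if $(U',w)$ is good.*

One direction is restriction. For the other, list $w$, then the closed sequence for $(B,v)$, then the rest of the closed sequence for $(U',w)$. The result is closed because $B$ and $U'$ are distinct components of $D[U]^{\{v,w\}}$.

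Naive recursion on pockets could repeat work. We prevent this with global marks, initially absent.

> **Clear**$(U,w)$. While $|U|>1$, do the following.
>
> 1. Among the pockets $(B,v)$ with $v$ unmarked, choose one with $|B|$ minimum. If there is none, return *false*.
> 2. If **Clear**$(B,v)$ returns *true*, replace $U$ by the set $U'$ of (P3). Otherwise mark every vertex of $B$.
>
> When $|U|=1$, return *true*.

Call a pocket $(M,z)$ *dead* if no pocket contained in $M$ is good. By (P1), the pockets contained in $M$ are $(M,z)$ itself and the states $(B,v)$ with $B\subseteq M\setminus\{z\}$ for which every arc between $B$ and $M\setminus B$ has tail $v$. Being dead therefore depends only on $(M,z)$, and not on the surrounding state.

We maintain the following invariant: *the marked vertices of the current set $U$ form a union of dead pockets of $(U,w)$.*

By (P1), a pocket $(B,v)$ with $v$ in a pocket $M$ is contained in $M$. Under the invariant, no pocket with marked $v$ is therefore good. Correctness then follows from (P2), (P3) and induction on $|U|$. We verify the invariant within the same induction.

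- On entering **Clear**$(B,v)$, the vertex $v$ is unmarked. By (P1), each pocket in the union is disjoint from $B$ or lies in $B\setminus\{v\}$. In the second case it is a pocket of $(B,v)$.
- After a success, all new marks lie in the discarded set $B$. Each old pocket in the union that is disjoint from $B$ is connected. It is therefore disjoint from $U'$ or is a pocket of $(U',w)$.
- After a failure, $(B,v)$ is not good. By minimality, each pocket $(B',v')$ strictly inside $B$ already had $v'$ marked when $B$ was chosen, so it is not good either. Hence $(B,v)$ is dead.

When a recursive invocation returns, its whole original set is marked or discarded. Each vertex is therefore the second argument of at most one invocation. There are at most $|V(D)|$ invocations and $2|V(D)|$ loop iterations. The proof of (P3) constructs the required sequence. ∎

## 4. Tree solutions for rooted digraphs

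Let $r$ be a root of $R$. A *branch* is a triple $(u,v,B)$, with $v\in B\subseteq V\setminus\{r,u\}$, such that

- every arc between $B$ and $V\setminus B$ has tail $u$ or $v$, and
- $R[B]$ has a $v$-broadcast.

To *prune* the branch, delete $B$ and add arcs from $u$ to all out-neighbours of $v$ outside $B\cup\{u\}$.

**Theorem 7.** *Pruning preserves the root $r$ and the value of $\operatorname{ex}$. A rooted digraph has a tree solution if and only if pruning branches for as long as possible, in any order, leaves a single vertex. This can be tested, and a tree solution constructed, in polynomial time.*

*Proof.* Let $R'$ be the pruned digraph. A directed path can enter $B$ only from $u$ and leave it only from $v$. Hence $r$ is a root of $R'$, and every vertex of $B$ is reachable from $u$ in $R[B\cup\{u\}]$. Lemma 4(b) gives $\operatorname{ex}(R')\le\operatorname{ex}(R)$.

Conversely, take a connected solution of $R'$. Precede it by the call $uv$ followed by the $v$-broadcast on $B$. This solves $R$, with $|B|$ more vertices and $|B|$ more calls. So $\operatorname{ex}(R)=\operatorname{ex}(R')$.

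Now suppose that $n\ge2$ and that $R$ has a tree solution. Root this tree at $r$. A call is *initial* if it is the first call of both its ends. The earliest call is initial. Choose an initial call $uv$, with $v$ a child of $u$, for which the subtree $B_0$ rooted at $v$ is smallest.

We claim that calls increase along every downward path from $v$. Otherwise some $z\in B_0$ calls a child before it calls its parent. The earliest call inside the subtree of $z$ is then initial and has a smaller subtree below it, a contradiction. So the tree on $B_0$ is a $v$-broadcast for $R[B_0]$.

A journey using $uv$ must start with that call. Hence every arc between $B_0$ and its complement has tail $u$ or $v$. The component $B$ of $v$ in $R^{\{u,v\}}$ therefore lies in $B_0$. Apply Lemma 4(a) to $R[B_0]$ with all arcs out of $v$ added. It shows that $R[B]$ has a $v$-broadcast, so $(u,v,B)$ is a branch.

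This proves the characterization. For the algorithm, try all pairs $(u,v)$, test the corresponding component $B$ with Proposition 6, prune, and repeat. ∎

By time reversal, the algorithm also applies when some vertex is reachable from every vertex.

## 5. Solutions with $n$ calls

Call a digraph *thick* if all in-degrees and out-degrees are at least two. A call is *final* if it is the last call of both its ends.

For $u,x\in A\subseteq V$, possibly equal, a *$(u,x)$-chain on $A$* is a tree solution of $R[A]$ in which $u$ informs every vertex and every vertex informs $x$. Equivalently, it is a tree solution of $R[A]$ with all arcs out of $u$ and into $x$ added. That digraph is rooted, so chains can be found by Theorem 7. By Lemma 4(a), if $A$ has a $(u,x)$-chain, then so does every subset containing $u$ and $x$.

For a schedule $\sigma$, let $\Gamma$ be the acyclic digraph whose nodes are the calls, with one arc $c\to c'$ for each vertex at which $c,c'$ are consecutive calls. Its sources are the initial calls, and its sinks are the final calls.

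**Lemma 8.** *Let $\sigma$ be a connected solution of a thick digraph, with at most $n$ calls.*

*(a) There are exactly $n$ calls, and $\Gamma$ is an orientation of an $n$-cycle. In particular, there are as many initial calls as final calls.*

*(b) Deleting any two calls, each initial or final, leaves two trees. Each deleted call joins these trees.*

*(c) Suppose there is only one initial call $uv$ and one final call $xy$. Name their ends so that the trees in (b) have vertex sets $A\ni u,x$ and $B\ni v,y$. These trees are a $(u,x)$-chain and a $(v,y)$-chain.*

*Proof.* If $\sigma$ has $m$ calls, then $\Gamma$ is connected and has $2m-n$ arcs. Suppose a call $pq$ has degree at most one in $\Gamma$. Then one end, say $p$, has no other call, and $pq$ is the first or last call of $q$. So either $p$ is informed by no other vertex than $q$, or $p$ informs no other vertex than $q$. Both contradict thickness.

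All degrees in $\Gamma$ are therefore at least two, which gives $2m-n\ge m$. Hence $m=n$ and all degrees equal two. This proves (a).

Both ends of an initial or final call $c$ have other calls, and $\Gamma-c$ is connected. Thus $\sigma-c$ is connected, so $c$ lies on the unique cycle of $\sigma$. This proves (b).

In (c), $\Gamma$ consists of two directed paths from $uv$ to $xy$. Following them shows that every vertex is informed by $u$ or $v$ without using either of these calls. So $u$ informs all of $A$ within the tree on $A$. Symmetrically, all of $A$ informs $x$ within that tree.

A journey between vertices of $A$ that uses $uv$ starts at $u$, and one that uses $xy$ ends at $x$. Hence the tree satisfies all requests of $R[A]$. The same argument applies to $B$. ∎

We now give the algorithm for strongly connected $R$ and $k=1$.

If a vertex $v$ has a unique in-neighbour $u$, then $(u,v,\{v\})$ is a branch for the root $u$. Pruning it contracts the arc $u\to v$, and preserves both strong connectivity and $\operatorname{ex}$. By reversal, we may likewise contract the only out-arc of a vertex. These operations are known as butterfly contractions; see [11] for their connection with hypertrees.

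Contract until $R$ is a single vertex or is thick. In the first case $\operatorname{ex}=0$. In the second, we search for solutions of the two types below. Any solution found lifts to the original digraph as in Theorem 7.

### Solutions with at least two initial calls

Let $u_1v_1$ and $u_2v_2$ be initial calls, and let $Z$ be the set of their four ends. Deleting them leaves trees on sets $A\ni u_1,u_2$ and $B\ni v_1,v_2$.

An initial call can only be the first call of a journey. Thus every arc between $A$ and $B$ has its tail in $Z$, and the tree on $A$ solves
$$R_A=R[A]+\{u_i\to a:\ i\in\{1,2\},\ a\in A\setminus\{u_i\},\ v_i\to a\text{ is an arc of }R\}.$$
Define $R_B$ symmetrically. Conversely, suppose all arcs across such a partition have their tails in $Z$. Then the two calls, followed by tree solutions of $R_A$ and $R_B$, solve $R$ with $n$ calls.

By strong connectivity, every vertex has a directed path to $Z$ in $R^Z$. Hence $A$ must be exactly the set of vertices with a directed path to $\{u_1,u_2\}$ in $R^Z$. So the four vertices determine the partition.

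A shortest directed path in $R$ from $Z$ to a vertex of $A\setminus Z$ stays in $A$ after its first vertex. Thus, in $R_A$, every vertex is reachable from $\{u_1,u_2\}$ and also reaches this set.

If one of $u_1,u_2$ reaches the other, then $R_A$ is rooted. Otherwise $R_A$ is the disjoint union of two strongly connected digraphs, and by Lemma 4(a) it has a tree solution exactly when both do. In either case Theorem 7 decides whether $R_A$ has a tree solution. The same holds for $R_B$. We try all $O(n^4)$ choices of the four vertices.

### Solutions with one initial call

Try all choices of the initial call $uv$ and the final call $xy$, allowing $u=x$ or $v=y$. Let $R^\circ$ be $R$ without the arcs whose tail is in $\{u,v\}$ or whose head is in $\{x,y\}$.

A partition $(A,B)$ is *valid* if $A$ has a $(u,x)$-chain, $B$ has a $(v,y)$-chain, and no arc of $R^\circ$ joins $A$ and $B$. By Lemma 8, a solution of the present type gives a valid partition. Conversely, a valid partition gives a solution with $n$ calls: make the call $uv$, run both chains, and make the call $xy$.

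Let $A_0$ be the union of the components of $R^\circ$ meeting $\{u,x\}$. Define $B_0$ in the same way from $\{v,y\}$, and put $F=V\setminus(A_0\cup B_0)$. The next lemma leaves only two partitions to test, and so completes the algorithm.

**Lemma 9.** *If a valid partition exists, then $(A_0\cup F,B_0)$ or $(A_0,B_0\cup F)$ is valid.*

*Proof.* Fix a valid partition $(A,B)$ and its two chains. The subsets $A_0\subseteq A$ and $B_0\subseteq B$ also have chains. It suffices to construct a chain on $A_0\cup F$ or on $B_0\cup F$.

The *spine* of a $(u,x)$-chain is its path from $u$ to $x$. Every other vertex is a leaf attached to the spine. Indeed, for a vertex $z$ at distance two from the spine, the journeys from $u$ to $z$ and from $z$ to $x$ would use the same two calls in opposite orders.

First suppose that $F$ meets neither spine. Each arc of $R[F]$ lies within one chain, and goes from a leaf with an earlier call to a leaf with a later call. So $R[F]$ is acyclic. Let $u$ call the vertices of $F$ in topological order, and then run the chain on $A_0$. Arcs between $A_0$ and $F$ have tail $u$ or head $x$, so this is a $(u,x)$-chain on $A_0\cup F$.

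Otherwise, by symmetry, assume that $F$ meets the spine of $A$. Let $f$ be the first vertex of $F$ on it, and let $p\in A_0\setminus\{x\}$ be its predecessor. Deleting $pf$ splits the chain into a $(u,p)$-chain $T_1$ and an $(f,x)$-chain $T_2$.

Since everyone informs $x$, the call $pf$ is the last call of $p$. Since $u$ informs everyone, it is the first call of $f$. The only journey from $T_2$ to $T_1$ is therefore the one from $f$ to $p$. But $f\to p$ is not a request, because it would be an arc of $R^\circ$ between $F$ and $A_0$. So there is no request from $T_2$ to $T_1$.

Now run, in order,
$$T_1,\qquad pv,\qquad\text{the chain on }B,\qquad yf,\qquad T_2.$$
This is a tree schedule on $V$ that satisfies $R[A]$ and $R[B]$. In it, $u$ informs everyone and everyone informs $x$. By Lemma 4(a), we can delete $B_0$ and keep these properties on the remaining vertices. Arcs between $A$ and $B\setminus B_0$ have tail $u$ or head $x$. We obtain a $(u,x)$-chain on $A_0\cup F$. ∎

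## 6. Hardness

All problems in Theorem 1 are in NP. One construction gives all three hardness thresholds.

### 6.1 Inequalities over the crown

The *crown* is the poset $\mathcal C=\{0^-,1^-,0^+,1^+\}$ whose strict relations are $i^-<j^+$ for all $i,j\in\{0,1\}$. A *system* consists of a set $W$ of variables and inequalities $p\le q$ between elements of $W\cup\mathcal C$. Its digraph has an arc $p\to q$ for each inequality. Satisfiability of such systems is NP-complete [10]. We include a proof of the form we need.

**Lemma 10.** *Satisfiability is NP-hard even when the digraph of the system is acyclic and each of its components contains a constant.*

*Proof.* We reduce from Not-All-Equal 3-SAT [12]. Make a variable *low* by requiring it to be at most $0^+$ and $1^+$. Make it *high* by requiring it to be at least $0^-$ and $1^-$. Either kind carries one bit. The constants $i^-$ also count as low, and the constants $i^+$ as high.

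For low $x_1,x_2$ and high $y_1,y_2$, a fresh variable $p$ with $x_1,x_2\le p\le y_1,y_2$ can be given a value exactly when
$$x_1=x_2\quad\text{or}\quad y_1=y_2.\tag{1}$$
With constants for $x_2,y_2$, this expresses any two-literal clause on the bits of $x_1,y_1$. Two such clauses force these bits to be equal, or to be opposite. We can thus create consistent low and high copies of every literal.

Literals $\ell_1,\ell_2,\ell_3$ are not all equal exactly when $\ell_1=\neg\ell_2$ or $\ell_2=\neg\ell_3$. This is another instance of (1). Every inequality goes forward in the order low, fresh, high, and every variable is connected to a constant. ∎

### 6.2 Construction

Fix a system as in Lemma 10. The *ladder* has two vertices $a_i,b_i$ on each *level* $i=0,\dots,14$. Its *rail edges* are $a_ia_{i+1}$ and $b_ib_{i+1}$. Its *rungs* are $a_ib_i$ for $i=0,7,14$.

Add two vertices $s,t$, and let $\lambda$ be the following schedule:

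1. the call $sa_0$, then rung $0$;
2. the rail edges between levels $0$ and $7$, by increasing level;
3. rung $7$;
4. the remaining rail edges, by increasing level;
5. rung $14$, then the call $a_{14}t$.

Let $L$ be the digraph with an arc $p\to q$ whenever $p\neq q$ and $p$ informs $q$ in $\lambda$. In particular, $s$ has arcs to all other vertices, and $t$ has arcs from all other vertices. The digraph $L$ is invariant under simultaneously reversing arcs, reflecting the levels and exchanging $s,t$.

Identify the constants with ladder vertices:
$$0^-=a_3,\qquad1^-=b_3,\qquad0^+=a_{11},\qquad1^+=b_{11}.$$
Obtain $R_2$ from $L$ by adding the vertices $W$ and the arcs of the system. For every $w\in W$, also add arcs from $a_0,b_0$ to $w$ and from $w$ to $a_{14},b_{14}$. Put
$$R_1=R_2-\{a_{14},b_{14},t\},\qquad R_0=R_1-\{a_0,b_0,s\}.$$

Then $R_2$ is strongly connected, $R_1$ has root $s$, and $R_0$ is connected. The part $H_j$ of the ladder that lies in $R_j$ is connected and has excess $j$. We will prove, for $j=0,1,2$, that
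$$\operatorname{ex}(R_j)\le j\iff\text{the system is satisfiable}.\tag{2}$$

Suppose first that we have a satisfying assignment. Modify $\lambda$ as follows. Each constant $c$, between its two rail calls, calls all variables of value $c$ in topological order.

Inequalities between elements of equal value are satisfied locally. Inequalities from a low value to a high value are satisfied through level $7$. The requests between $W$ and levels $0$ and $14$ are satisfied along the rails and outer rungs. This solves $R_2$ with excess two.

For $R_1$ and $R_0$, delete the calls at the deleted vertices. No journey between remaining vertices is lost. Indeed, a journey entering $\{s,a_0,b_0\}$ arrives by the last call of $a_0$ or $b_0$, and a journey leaving $\{t,a_{14},b_{14}\}$ departs by the first call of $a_{14}$ or $b_{14}$. The resulting solutions have excess one and zero.

### 6.3 The ladder is forced

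For $i\in\{0,7\}$, let $X_i$ be the six vertices on levels $i,i+1,i+2$. For $i\in\{7,14\}$, let $Y_i$ be the six vertices on levels $i-2,i-1,i$. Each of these sets spans a path in the ladder, consisting of one rung and four rail edges. Its *tips* are the ends of this path.

**Lemma 11.** *Suppose a schedule satisfies $L[X_i]$ and contains the five edges of its path, with the four rail edges being bridges. Then no vertex is informed by both tips. Under the same assumptions for $Y_i$, no vertex informs both tips.*

*Proof.* The request $a_i\to a_{i+2}$ forces $a_ia_{i+1}$ to precede $a_{i+1}a_{i+2}$. Hence no journey from $a_{i+2}$ crosses the bridge $a_ia_{i+1}$. Similarly, no journey from $b_{i+2}$ crosses $b_ib_{i+1}$. The sides of these two bridges that contain the respective tips are disjoint. Time reversal gives the statement for $Y_i$. ∎

An *obstruction* is $L[X_i]$ together with a vertex receiving arcs from both tips, or $L[Y_i]$ together with a vertex sending arcs to both tips. In a tree, two vertices that inform each other must be adjacent. By Lemmas 11 and 4(a), a digraph containing an obstruction therefore has $\operatorname{ex}\ge1$.

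**Lemma 12.** *If $p,q$ are vertices of $H_j$ whose levels differ by at most two, then $\operatorname{ex}(R_j-p-q)\ge j$.*

*Proof.* The case $j=0$ is trivial. For $j=1$, the pair misses $X_0$ or $Y_7$. In the first case, $X_0$ and any remaining vertex of level at least $7$ form an obstruction. In the second, $Y_7$ and $s$ do. Now let $j=2$.

*Case 1: the pair meets $X_0$ or $Y_{14}$.* By the symmetry of $L$, assume that it meets $X_0$. Then $R_2-p-q$ contains the subdigraph $R^*$ of $L$ induced by $s$ and levels $5,\dots,14$. Suppose that $R^*$ has a connected solution of excess at most one.

Deleting the ends of any ladder edge from $R^*$ leaves an obstruction formed by $s$ and one of $Y_7,Y_{14}$. By Lemma 4(c), every ladder edge of $R^*$ is therefore a call. The cycle through rungs $7$ and $14$ is then the only cycle of the solution. So the rail edges of $Y_7$ are bridges. Since $s$ informs both its tips, this contradicts Lemma 11.

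*Case 2: the pair misses $P=X_0$ and $Q=Y_{14}$.* Then $R_2-p-q$ contains $R^*=L[P\cup Q]$. All arcs from $P$ to $Q$ are present. Every vertex of $P$ has at least two in-neighbours in $P$, and every vertex of $Q$ has at least two out-neighbours in $Q$. So $R^*$ is thick. Suppose it has a connected solution of excess at most one, and apply Lemma 8.

Delete any initial call $uv$ and any final call $xy$. This leaves trees on sets $A\ni u,x$ and $B\ni v,y$. Every arc between $A$ and $B$ has its tail in $\{u,v\}$ or its head in $\{x,y\}$. Hence all of
$$(P\setminus\{u,v\})\cup(Q\setminus\{x,y\})$$
lies on one side, say $A$. Thus $B\cap P\subseteq\{v\}$ and $B\cap Q\subseteq\{y\}$.

Suppose $v\ne y$. Then $v\in P$ and $y\in Q$. The only calls of $v$ are $uv$ and $vy$, which are the first calls of $u$ and $y$ respectively. So the only other vertices informing $v$ are $u$ and $y$. This is impossible, because $v$ has two in-neighbours in $P$.

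Therefore $B=\{v\}=\{y\}$, and the two deleted calls are adjacent in $\Gamma$. This holds for every initial call and every final call. Two of each would give a $4$-cycle inside the $12$-cycle underlying $\Gamma$. So there is only one of each, and Lemma 8(c) gives a tree solution of $R^*-v$.

But $R^*-v$ contains an obstruction, formed by $P$ and a vertex of $Q$, or by $Q$ and a vertex of $P$. This is a contradiction. ∎

### 6.4 Recovering an assignment

Let $\sigma$ be a connected solution of $R_j$ with excess at most $j$. Lemmas 4(c) and 12 give the following fact.

> (†) If two vertices of $H_j$ whose levels differ by at most two inform each other, then they call each other.

So $\sigma$ contains $H_j$. As $H_j$ already has excess $j$, all other calls form trees hanging from single ladder vertices.

Let $p,z,q$ be a path in $H_j$ with $pz$ before $zq$ in $\lambda$. Then $p\to q$ is a request. If $\sigma$ ordered these two calls the other way, $q$ would also inform $p$. By (†) there would be an additional call $pq$, which is impossible. Hence, at every vertex, the ladder calls occur in the same order as in $\lambda$.

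No journey starting at $w\in W\cup\mathcal C$ uses rung $0$, when that rung is present. To see this, note that rung $0$ is the first ladder call at both its ends. Such a $w$ would therefore lie in a tree hanging from one end, say $a_0$, by a call earlier than rung $0$. Then $b_0$ could not inform $w$, contrary to a request. Symmetrically, no journey ending in $W\cup\mathcal C$ uses rung $14$.

Delete the rungs. Split each of $a_7,b_7$ into two copies, one keeping the calls before rung $7$ and the other keeping the calls after it. This leaves four trees, each containing exactly one constant. Assign to every variable the constant in its tree.

Consider a journey serving an inequality $p\le q$. It avoids the outer rungs. It can therefore change trees only by arriving at level $7$ before rung $7$ and leaving that level after it. Such a change goes from a tree with a low constant to a tree with a high constant. Thus the assignment satisfies $p\le q$. This proves (2).

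### 6.5 Larger values of $k$

Given $R$ and a vertex $r$, form $R^+$ by adding vertices $p,q,z$, all six arcs among them, and both arcs between $r$ and $p$. This preserves each of our three digraph classes. We claim that
$$\operatorname{ex}(R^+)=\operatorname{ex}(R)+1.$$

Four additional calls give the upper bound. For the lower bound, take a connected solution of $R^+$ of excess $k$. If two of $p,q,z$ never call each other, Lemma 4(c) and (a) give $\operatorname{ex}(R)\le k-1$. Otherwise apply Lemma 3 with the tokens of $q,z$ fixed on $p$. This removes two vertices and at least three calls, and Lemma 4(a) again gives $\operatorname{ex}(R)\le k-1$.

Applying this operation $k-j$ times to $R_j$ proves the remaining hardness statements. Together with Sections 4 and 5, this completes the proof of Theorem 1. ∎

## 7. Simple optimal solutions

We now prove Theorem 2. Let $K_i(v)$, the *knowledge* of $v$ at time $i$, be the set of vertices that inform $v$ using the first $i$ calls. If the $i$th call is $uv$, put
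$$C_i=K_{i-1}(u)\cup K_{i-1}(v),\qquad d_i=\min\{|K_{i-1}(u)|,|K_{i-1}(v)|\}.$$
We call $C_i$ the *content* of the call. The knowledge of a vertex is the content of its latest call, or a singleton if it has made no call. Two vertices *agree* at time $h$ if they have the same knowledge then.

Choose a solution by the following successive criteria:

1. its number $m$ of calls is minimum;
2. $\sum_i|C_i|$ is maximum;
3. calls with equal content are consecutive;
4. $(d_m,\dots,d_1)$ is lexicographically minimum.

Criterion 3 can be met by stably sorting the calls according to a linear extension of inclusion on their contents. This keeps the order of the calls at each vertex, and hence all contents. Call a solution meeting all four criteria *extremal*.

**Lemma 13.** *In an extremal solution, suppose that the $i$th call is $uv$ and that $u,v$ agree at a time $h<i$. Then $K_{i-1}(u)$ or $K_{i-1}(v)$ equals $K_h(u)$.*

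*Proof.* Replace $v$ by $u$ in calls $h+1,\dots,i-1$, omitting any call that becomes a loop. By induction over this interval, the new knowledge of $u$ contains the old knowledge of both $u$ and $v$, and no vertex other than $v$ knows less than before. After call $i$, the vertex $v$ does not know less either. So we still have a solution, and no content has shrunk.

By criteria 1 and 2, no call is omitted and every content is unchanged. Criterion 3 therefore still holds. All knowledge from time $i$ onward is unchanged, and so is every $d_j$ with $j>i$.

The new value of $d_i$ is $|K_h(u)|$. By criterion 4, the old value is no larger. Both $K_{i-1}(u)$ and $K_{i-1}(v)$ contain $K_h(u)$, so one of them equals it. ∎

A *block* is the interval of all calls with a given content $C$. A call in it is *primary* if neither end has knowledge $C$ just before the call. The first call of every block is primary. In a non-primary call, exactly one end already has knowledge $C$, since otherwise the call could be deleted. The other end is the *learner*.

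The ends of a primary call have never agreed before it. Otherwise Lemma 13 would show that, just before the call, the knowledge of one end contains that of the other and thus equals the content.

Now let call $i$ be non-primary, with content $C$ and learner $x$. Let $uv$ be the first call of its block. Both $u$ and $v$ have knowledge $C$ at time $i-1$. Replacing call $i$ by $xu$ or by $xv$ therefore changes no knowledge set, and gives another extremal solution.

We claim that $x$ has never agreed with at least one of $u,v$ before call $i$. Suppose instead that it has agreed with each of them, and put $K=K_{i-1}(x)\subsetneq C$.

Apply Lemma 13 to the solution using $xu$. The set on which $x$ and $u$ agreed is contained in $K$, so it cannot equal $K_{i-1}(u)=C$. It must therefore equal $K$. The same argument applies to $v$.

Thus both $u$ and $v$ have had knowledge exactly $K$. Since $|K|\ge2$, both took part in the block with content $K$, and they agreed at the end of that block. That block precedes the block with content $C$. This contradicts the fact that $uv$ is primary, and proves the claim.

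Replace each non-primary call by a call between its learner and an end of the first call of its block with which the learner has not previously agreed. No knowledge set changes. In the resulting optimal solution, the ends of every call have never agreed before it. Two vertices agree immediately after calling each other, so no pair calls twice. This proves Theorem 2. ∎
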